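# Depth and the energy landscape of neural networks without weight redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin glass model of a deep network predicts that adding layers at a fixed number $N$ of parameters removes critical points. That model ties the $N$ weights to about $\sqrt{N/H}$ variables, where $H$ is the depth. We analyse the same loss with all $N$ weights free. We express the number of complex critical points exactly through maximum flows in the network, and prove that it is $(H-2)^{N+o(N)}$. On average, at least $(H-2)^{N/2-o(N)}$ critical points are real. We also determine every local minimum and its Hessian spectrum. Critical points and minima both multiply with depth, and local minima stop being near-optimal at depth of order $N^{1/3}(\log N)^{-2/3}$. The benefits of depth in the spin glass model therefore come from its weight tying.

---

Training a neural network means descending a non-convex landscape. A basic question is how the architecture shapes that landscape when the number of parameters is held fixed.

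An influential answer comes from spin glasses. Choromanska et al. [1] reduced the loss of a network of depth $H$ to the spherical $H$-spin Hamiltonian. Its critical points are understood both on average [2] and typically [3], and the reduction has been extended to general activation functions [4]. Becker, Zhang and Lee [5] used it to compare depths. From the Cartwright–Sturmfels formula [6] they obtained

$$\frac{(H-1)^{\Lambda}-1}{H-2},\qquad \Lambda\simeq\sqrt{\frac{N}{H-1}},\tag{1}$$

complex critical points, a number that decreases with depth beyond $H\approx8$. They also found that depth clusters the minima and softens the tradeoff between their loss and their width.

All of these network results assume *redundancy* and *uniformity* [1,7]: the network has only $\Lambda$ distinct weights, and all products of $H$ of them occur about equally often. A deeper network is then simply a spin glass with fewer spins. Kawaguchi [8] dropped these assumptions in a setting that reduces to a deep linear network. For regularised linear networks there are upper bounds on the number of complex critical points [9,10], and for linear convolutional networks this number has been observed to grow with depth [11]. Friedland and Ottaviani [12] counted the critical points of a generic multilinear form, which gives each layer its own variables but ignores the wiring. Low-rank critical points of linear losses on the weight sphere are studied in [13]. To our knowledge, no count is known for the model of [1,5] with its actual $N$ weights.

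In this Letter we remove redundancy and uniformity. We count the critical points, classify the minima, and find that the depth dependence in (1) is reversed. The exact count and the classification also need neither Gaussianity nor independence of the path coefficients.

Consider layers of neurons $V_0,\dots,V_H$, with $H\ge3$, a single output, and $n\ge2$ neurons in every other layer. Each edge $e$ in $E=\bigcup_kE_k$, where $E_k=V_{k-1}\times V_k$, has its own weight $w_e$. Thus $N=(H-1)n^2+n$. For a path $\gamma=(\gamma_0,\dots,\gamma_H)$, put $w^\gamma=\prod_{e\in\gamma}w_e$.

As in [1,5], the ReLU gates are taken to be independent of the weights, and the random labels bound the output. The absolute loss is then affine in the output. Up to constants it is

$$\mathcal L=-f,\qquad f(\mathbf w)=\sum_\gamma Z_\gamma w^\gamma,\qquad |\mathbf w|^2=H.\tag{2}$$

In the *Gaussian model* the $Z_\gamma$ are independent standard normal variables, which is the decoupling assumption of [1]. *Generic* means outside a proper algebraic set, so generic statements hold almost surely whenever $Z$ has a joint density.

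***Number of critical points***: A critical point satisfies $\nabla f=\lambda\mathbf w$, and $\lambda=f(\mathbf w)$ on the sphere. Those with $\lambda=0$ form continua of zero loss, which we discard. As in (1), let $\mathcal N$ count the complex lines spanned by solutions with $\lambda\ne0$. Each such line contains exactly $H-2$ nonzero critical points of

$$F=f-\tfrac12\sum_ew_e^2 .$$

Let $\mathbf 1_\gamma\in\mathbb R^E$ be the indicator vector of a path. The maximum flow through the network with capacities $x\in\mathbb R_+^E$ is

$$m(x)=\max\Big\{\sum_\gamma t_\gamma:\ t\ge0,\ \sum_\gamma t_\gamma\mathbf 1_\gamma\le x\Big\}.$$

**Theorem 1.** *For arbitrary layer widths and generic $Z$, all critical points of $F$ are nondegenerate, and*

$$\mathcal N=\frac{\nu-1}{H-2},\qquad \nu=\sum_{S\subseteq E}(-1)^{N-|S|}\,2^{|S|}\;\mathbb E\,e^{(H-2)\,m(\xi\mathbf 1_S)},\tag{3}$$

*where the $\xi_e$ are independent exponential variables of mean one.*

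*Proof*: Replace $\sum w_e^2$ by $\sum\omega_ew_e^2$. Rescaling the weights turns this back into $F$ with a rescaled $Z$, so it suffices to treat generic $(Z,\omega)$.

Nondegeneracy follows from a Sard argument, as in [9]. A critical point with support $S$ solves $\partial_ef/w_e=\omega_e$ for $e\in S$. For generic $(\omega_e)_{e\in S}$ these equations have finitely many solutions in $(\mathbb C^*)^S$, and at each of them the $S\times S$ block of the Hessian is invertible. The full Hessian determinant is then a nonzero polynomial in the remaining $\omega_e$, so it is generically nonzero.

We now use Kouchnirenko's theorem [14] (see [15] for related counts). Take a polynomial on $\mathbb C^N$ whose support contains a positive power of every variable and whose coefficients are generic. Let $\Delta$ be the convex hull of its exponents and the origin. Counted with multiplicity, the polynomial has

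$$\sum_{S}(-1)^{N-|S|}\,|S|!\,\operatorname{vol}(\Delta\cap\mathbb R^S)$$

critical points.

For $F$, the polytope $\Delta$ is spanned by $0$, the doubled unit vectors and the $\mathbf 1_\gamma$. Its gauge at $x\ge0$ is the minimum of $\sum t_\gamma+\frac12\sum r_e$ over decompositions $x=\sum t_\gamma\mathbf 1_\gamma+r$ with $t,r\ge0$. Every path has $H$ edges, so

$$\|x\|_\Delta=\tfrac12\sum_e x_e-\tfrac{H-2}{2}\,m(x).$$

Finally, $|S|!\operatorname{vol}(\Delta\cap\mathbb R^S)=\int_{\mathbb R_+^S}e^{-\|x\|_\Delta}dx$. Substituting $x=2\xi$ shows that $F$ has $\nu$ critical points, one of which is the origin. ∎

Let $\mathcal N_{\mathbb R}\le2\mathcal N$ be the number of real critical points on the sphere with nonzero loss.

**Theorem 2.** *Fix $H\ge4$ and let $n\to\infty$. For generic $Z$,*

$$\log\mathcal N=N\log(H-2)+o(N).\tag{4}$$

*In the Gaussian model,*

$$\log\mathbb E\,\mathcal N_{\mathbb R}\ge\tfrac N2\log(H-2)-o(N).\tag{5}$$

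*Proof*: In the equations $w_e=\partial_ef$, substitute $w_e=u_e^n$ for all $e\notin E_H$. Then $N-n$ equations have degree at most $(H-2)n+1$, and the other $n$ have degree at most $(H-1)n$. Each solution lifts to $n^{N-n}$ solutions, counted with multiplicity. Bézout's theorem gives

$$\nu\le(H-2+1/n)^{N-n}\big((H-1)n\big)^n,$$

which is the upper bound in (4). The two lower bounds are proved in the Supplemental Material (SM). ∎

Between any two fixed depths, the deeper network therefore has exponentially more critical points at the same large $N$. The real critical points alone number $e^{\Theta(N\log H)}$ on average, whereas (1) is $e^{O(\sqrt N)}$.

***Number of minima***: Flipping the signs of all weights at a hidden neuron preserves $f$. Let $\mathcal M$ count local minima up to these flips.

For a chain of hidden neurons $j=(j_1,\dots,j_{H-1})$, let $z_j\in\mathbb R^n$ collect the coefficients of the $n$ paths through $j$, and put $R_j=|z_j|$. Define $\mathbf w_j$ to have weights $z_j/R_j$ into $j_1$, weight $1$ on the other $H-1$ edges of the chain, and weight $0$ elsewhere. A *neighbour* $j'$ of $j$ differs from it in exactly one layer $k$. Put

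$$c_{jj'}=R_{j'}\quad(k=1),\qquad c_{jj'}=|z_{j'}\cdot z_j|/R_j\quad(k\ge2).$$

**Theorem 3.** *For generic $Z$, the local minima of $\mathcal L$ are, up to flips, exactly the $\mathbf w_j$ with $c_{jj'}<R_j$ for all neighbours $j'$. Their loss is $-R_j$. In the Gaussian model,*

$$\frac{n^{H-2}}{H-1}\le\mathbb E\mathcal M=n^{H-2}\,\mathbb E\Big[\operatorname{erf}(R_*/\sqrt2)^{(H-2)(n-1)}\Big]\le n^{H-2},\tag{6}$$

*where $R_*$ is the maximum of $n$ independent $\chi_n$ variables. Along any sequence of architectures with $N\to\infty$, $\mathcal M/\mathbb E\mathcal M\to1$ in probability. If $\log H=o(n)$, then also $\mathcal M/n^{H-2}\to1$.*

*Proof*: The function $f$ is affine in each weight and hence harmonic, a fact also exploited in [16]. Its spherical Laplacian is a negative multiple of $f$, so it has no local maximum on the sphere with $f<0$. A local maximum with $f=0$ would be one in $\mathbb R^N$, contradicting the maximum principle. Thus $\lambda>0$ at every local minimum of $\mathcal L$.

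The Hessian of $\mathcal L$ on the sphere is the restriction of $\lambda I-\operatorname{Hess}f$ to $\mathbf w^\perp$. This matrix has $\mathbf w$ as an eigenvector, and it is invertible by Theorem 1. The restriction is therefore positive definite at a local minimum.

Next we vary the scales of neurons, the mechanism behind the sparsity of weight decay [17]. Let $f_v$ be the part of $f$ carried by paths through a hidden neuron $v$. Multiply $\partial_ef=\lambda w_e$ by $w_e$ and sum over the edges into $v$, or over those out of $v$. This shows that the incoming and the outgoing weights of $v$ both have squared norm $p_v=f_v/\lambda$.

Let $\mathbf y_v$ be the restriction of $\mathbf w$ to the edges at $v$. If two neurons of one layer had $p_v,p_{v'}>0$, then $\mathbf y=\mathbf y_v/p_v-\mathbf y_{v'}/p_{v'}$ would satisfy

$$\mathbf y\perp\mathbf w,\qquad \lambda|\mathbf y|^2=2\lambda\,(p_v^{-1}+p_{v'}^{-1})=\operatorname{Hess}f(\mathbf y,\mathbf y).$$

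This contradicts positive definiteness. Each hidden layer thus has exactly one active neuron, and the critical point equations force $\mathbf w$ to be a flip of some $\mathbf w_j$.

Conversely, every $\mathbf w_j$ is critical with $\lambda=R_j$, because a path that leaves the chain contains at least two zero weights. The nonzero part of $\operatorname{Hess}f$ at $\mathbf w_j$ splits into blocks. One block acts on the $H$ layer scales, and has zero diagonal and off-diagonal entries $R_j$. There is one further block for each detour through a single inactive neuron, that is, for each neighbour $j'$, and its nonzero eigenvalues are $\pm c_{jj'}$. The Hessian of $\mathcal L$ therefore has eigenvalues

$$2R_j\ \ (H-1\text{ times}),\qquad R_j\pm c_{jj'}\ \ (\text{for each }j'),\qquad R_j\ \ (\text{all others}).\tag{7}$$

This proves the classification.

The counting now parallels that of local optima on Hamming graphs [18]. For each of the $n^{H-2}$ tails $(j_2,\dots,j_{H-1})$, only the $j_1$ that maximises $R_j$ can give a minimum. Given the coefficients belonging to that tail, the remaining $(H-2)(n-1)$ numbers $c_{jj'}$ are independent half-normal variables. This gives the equality in (6).

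Since $c_{jj'}\le R_{j'}$, the point $\mathbf w_j$ is a minimum whenever $R_j$ exceeds all neighbouring $R_{j'}$. That event has probability $1/(1+(H-1)(n-1))$, which gives the lower bound.

A given tail fails to yield a minimum with probability at most $\mathbb P(R_*<\sqrt n/2)+2Hne^{-n/8}$. This tends to zero if $\log H=o(n)$, which covers bounded $H$. Tails that differ in three or more places succeed independently, so $\operatorname{Var}\mathcal M\le(Hn)^2\,\mathbb E\mathcal M$. The relative variance is at most $H^3n^{4-H}$, which tends to zero if $H\to\infty$. Passing to subsequences completes the proof. ∎

At fixed depth this gives $\mathcal M\sim(N/(H-1))^{(H-2)/2}$. Minima are far rarer than saddles, but they too multiply with depth.

***Location of minima***: We measure the distance between two minima after optimising over flips. Orthogonal points on the sphere are at squared distance $2H$.

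**Theorem 4.** *For generic $Z$, distinct minima are at squared distance at least $4$. At most $2^Hn^{tH/2}$ minima lie within squared distance $tH$ of a given one. In the Gaussian model with $\log H=o(n)$, all but a fraction $o(1)$ of the minima have another minimum within squared distance $6$, with probability tending to one.*

*Proof*: If $j_k\neq j'_k$, the two minima are supported on different edges in both $E_k$ and $E_{k+1}$, and each of these layers contributes $2$. Distinct minima have distinct tails, which gives the first claim. Minima within squared distance $tH$ differ in at most $tH/2$ hidden layers, which gives the second.

For the last claim, two tails that differ only in $j_2$ both yield minima with probability tending to one. These minima differ only on $E_1$, $E_2$ and $E_3$. After a flip of $j_1$ if necessary, each of these layers contributes at most $2$. ∎

Nearest minima are thus at relative distance of order $H^{-1/2}$, so the clustering found in [5] survives locally. It does not hold globally. For $t<2$ and large $n$, the fraction of minima within squared distance $tH$ of a given one is at most $n^{2-(1-t/2)H+o(H)}$, which falls exponentially with depth.

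***Width of minima***: Following [5], we measure width by the entropy $S=-\log\det\operatorname{Hess}\mathcal L$. By (7), every minimum has

$$S=-(N-1)\log R_j-(H-1)\log2-\sum_{j'}\log\big(1-c_{jj'}^2/R_j^2\big).\tag{8}$$

**Theorem 5.** *In the Gaussian model, let $n\to\infty$ with $H\log n/n\to\tau\in[0,\infty)$. Let $q\ge1$ solve $q-1-\log q=2\tau$. Then, with probability tending to one:*

1. *The global minimum has loss $-(1+o(1))\sqrt{qn}$.*
2. *The highest local minimum, and all but a fraction $o(1)$ of the minima, have loss $-(1+o(1))\sqrt n$.*
3. *If $\tau>0$, the entropy of the global minimum lies below that of all but a fraction $o(1)$ of the minima by $\frac N2\log q+o(N)$.*

*Proof*: The $R_j^2$ are $e^{(\tau+o(1))n}$ independent $\chi^2_n$ variables. For $x>1$, Cramér's theorem gives $\mathbb P(\chi_n^2>xn)=e^{-n(x-1-\log x)/2+o(n)}$. This proves 1.

For each tail, the largest $R_j^2$ falls below $(1-\varepsilon)n$ with probability at most $e^{-cn^2}$, and exceeds $(1+\varepsilon)n$ with probability at most $ne^{-cn}$. A union bound for the first event and Markov's inequality for the second prove 2.

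For 3 we show that the sum in (8) is $o(N)$. Given $z_j$, each $c_{jj'}$ has a uniformly bounded density. For a given tail, all the gaps $|R_j-c_{jj'}|$ therefore exceed $n^{-5}$ with probability $1-o(1)$, and the sum is then $O(Hn\log n)$. Conditioning on the global minimum only makes the other $R_{j'}$ stochastically smaller. There, $c_{jj'}/R_j\le q^{-1/2}+o(1)$ for all neighbours, and the sum is $O(Hn)$. ∎

For $H\ll N^{1/3}(\log N)^{-2/3}$, every local minimum is asymptotically as good as the global one. At depths of that order, a gap opens in both loss and entropy, and it grows with depth.

In summary, we have analysed the random-label model of [1,5] without tying its weights. Depth increases the number of critical points and of minima, and eventually separates typical minima from the best one. Two limitations remain. The gates are still independent of the weights, so these are theorems about the path model and not about ReLU networks with adaptive gates. Also, our bounds on $\log\mathbb E\mathcal N_{\mathbb R}$ differ by a factor of two. We expect (5) to be sharp but have not proved it.

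## Supplemental Material

Throughout, $H\ge4$ is fixed, $L=H-1$ and $\delta=n^{-1/4}$. We write $a\approx b$ for $a=b(1+O(\delta))$. Constants depend only on $H$.

### A. The path measure

Let $\Theta_k$ be the matrix of the $|w_e|^2$ on $E_k$. Call $\mathbf w\in\mathbb C^N$ *regular* if the following hold.

* For $k\le L$, the row and column sums of $\Theta_k$ lie in $[1-\delta,1+\delta]$, its entries lie in $[n^{-7},n^{-1/2}]$, and its second singular value is at most $1/3$.
* The entries of $\Theta_H$ lie in $[(1-\delta)/n,(1+\delta)/n]$.

The first condition holds with probability $1-o(1)$ if the weights are independent complex Gaussians of variance $1/n$. It also does if the incoming weights of the neurons are independent uniform real unit vectors. Indeed, a union bound puts all entries in $[n^{-7},(\log n)^2/n]$. Bernstein's inequality then shows that the row sums, the column sums and $n$ times the off-diagonal entries of $\Theta_k^T\Theta_k$ are $1+O(n^{-1/3})$. Hence $\Theta_k^T\Theta_k$ is within $o(1)$ of a rank-one matrix.

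Put $s=\sum_\gamma|w^\gamma|^2$ and $P(\gamma)=|w^\gamma|^2/s$. Under $P$ the path is a Markov chain. Let $\pi_v$ and $\pi_e$ be the probabilities of visiting $v$ and $e$, and let $e_k$ be the $k$-th edge of the path. For regular $\mathbf w$ and $k\le L$:

* $s\approx1$, and $\pi_v\approx1/n$ except at the output.
* For $e\in E_k$ we have $\pi_e\approx|w_e|^2/n$, and both transition probabilities along $e$ are $\approx|w_e|^2$.
* The maximal correlation of $\gamma_{k-1}$ and $\gamma_k$ is at most $1/2$. It is the second singular value of $(\pi_{uv}/\sqrt{\pi_u\pi_v})$, which is $\Theta_k$ with rows and columns rescaled by $1+O(\delta)$.

For $v\in V_k$ and $u\in V_l$ with $k\le l$, put $\sigma(v,u)=P(\gamma_k=v,\gamma_l=u)/(\pi_v\pi_u)$. For $l\le L$, its nonzero values lie in $[n^{-7},2n]$, and

$$\sum_{u\in V_l}\sigma(v,u)\approx n\approx\sum_{v\in V_k}\sigma(v,u).\tag{S1}$$

Set $\sigma_{ee'}=\sigma(\text{head of }e,\ \text{tail of }e')$ if $e$ lies in an earlier layer than $e'$, and $\sigma_{ee'}=0$ otherwise.

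Call a function $a(\gamma)=\sum_{e\in\gamma}a_e$ *additive*. Let $\mathcal A\subset L^2(P)$ be the space of real additive functions of mean zero, and let $d=\dim\mathcal A$. The backward and forward martingale increments

$$a^-(e_k)=\mathbb E_P[a\,|\,\gamma_{k-1},\dots,\gamma_H]-\mathbb E_P[a\,|\,\gamma_k,\dots,\gamma_H],$$

$$a^+(e_k)=\mathbb E_P[a\,|\,\gamma_0,\dots,\gamma_k]-\mathbb E_P[a\,|\,\gamma_0,\dots,\gamma_{k-1}]$$

depend only on $e_k$, by the Markov property. Define $\beta_e,\varphi_e\in\mathcal A$ by $\langle\beta_e,a\rangle=\sqrt{\pi_e}\,a^-(e)$ and $\langle\varphi_e,a\rangle=\sqrt{\pi_e}\,a^+(e)$. Then

$$\Pi_k^-=\sum_{e\in E_k}\beta_e\beta_e^T,\qquad\Pi_k^+=\sum_{e\in E_k}\varphi_e\varphi_e^T$$

are the orthogonal projections $a\mapsto a^\mp(e_k)$, respectively.

For $k\le L$, let $\mathcal D_k$ consist of the functions of $e_k$ that have conditional mean zero given either endpoint. Its dimension is $n^2-O(n)$. On $\mathcal D_k$ we have $\Pi_k^\pm=I$, and $\Pi_l^\pm=0$ for $l\ne k$. The orthogonal complement $\mathcal U$ of $\mathcal D=\bigoplus_k\mathcal D_k$ in $\mathcal A$ consists of sums of functions of single neurons, and has dimension $O(n)$.

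### B. Two lemmas

Let the $Z_\gamma$ be independent standard Gaussians, either real (with $\mathbf w$ real) or circular complex. Then $Z(\psi)=s^{-1/2}\sum_\gamma Z_\gamma w^\gamma\psi(\gamma)$ is a white noise on $L^2(P)$. Define a bilinear form on $\mathcal A$ by $A(a,b)=Z((ab)^\perp)$, where $\perp$ denotes projection orthogonal to all additive functions.

**Lemma 1.** *The form $A$ has the law of $\sum_{e,e'}G_{ee'}(\beta_e\varphi_{e'}^T+\varphi_{e'}\beta_e^T)$, where the $G_{ee'}$ are independent Gaussians of variance $\sigma_{ee'}$, real or complex like $Z$.*

*Proof*: Expand $ab$ along the forward martingales of $a$ and $b$. The conditional mean $\mathbb E_P[a\,|\,\gamma_0,\dots,\gamma_{l-1}]$ equals $\sum_{k<l}a^-(e_k)$ plus a function of $\gamma_{l-1}$. Hence, modulo additive functions,

$$ab\equiv\sum_{k<l}\big[a^-(e_k)\,b^+(e_l)+b^-(e_k)\,a^+(e_l)\big].$$

Conditioning on $\gamma_0,\dots,\gamma_{l-1}$ or on $\gamma_k,\dots,\gamma_H$ shows that each bracket is orthogonal to every additive function and to the brackets with other $(k,l)$. Since $P(e_k=e,\ e_l=e')=\pi_e\pi_{e'}\sigma_{ee'}$, the two covariances agree. ∎

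**Lemma 2.** *Let $B\ge0$ be a $p\times p$ matrix. Suppose that $\rho$ and the nonzero entries of $B$ lie in $[n^{-C},n^C]$. Suppose also that a doubly stochastic matrix $\mu$ vanishes wherever $B$ does and satisfies $\sum(\mu-B/\rho)_+\le\varepsilon p$. Then $\operatorname{per}B\ge(\rho/e)^p\,n^{-O(\varepsilon p)}$.*

*Proof*: The van der Waerden bound in capacity form [19] states that

$$\operatorname{per}B\ge\frac{p!}{p^p}\inf_{x>0}\prod_i\frac{(Bx)_i}{x_i}.$$

By the weighted AM–GM inequality, the right side is at least $e^{-p}\prod_{ij}(B_{ij}/\mu_{ij})^{\mu_{ij}}$. Entrywise, put $t=(\rho\mu/B-1)_+\le n^{2C}$. Then

$$\mu\log(\rho\mu/B)\le(B/\rho)(1+t)\log(1+t)\le(\mu-B/\rho)_+\big(1+\log(1+t)\big).$$

Summing over the entries gives the claim. ∎

### C. The lower bound in (4)

Monomials of degree one and two lie in $\Delta$. By Kouchnirenko's theorem, $\nu$ is therefore also almost surely the number of critical points of

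$$\tilde F=f+\tfrac12\mathbf w^TQ\mathbf w+\boldsymbol\ell\cdot\mathbf w.$$

Here all coefficients are independent circular complex Gaussians. The $Z_\gamma$ have variance $1$ and the $\ell_e$ have variance $n^{-4}$. The symmetric matrix $Q$ has variance $n^{-6}$ off the diagonal and $2n^{-6}$ on it. The Kac–Rice formula [20] gives

$$\nu\ge\int_{\rm regular}\frac{\mathbb E\big[\,|\det\operatorname{Hess}\tilde F|^2\ \big|\ \nabla\tilde F=0\big]}{\pi^N\det\operatorname{Cov}\nabla\tilde F}\,d\mathbf w.\tag{S2}$$

Comparison with the Gaussian density of variance $1/n$ shows that the regular set has volume at least $(\pi e/n)^Ne^{-o(N)}$; the last layer costs only $e^{-O(n\log n)}$. The variance of $\partial_e\tilde F$ is $\approx1/n$ for $e\notin E_H$ and $\approx1$ for $e\in E_H$. By Hadamard's inequality, $\det\operatorname{Cov}\nabla\tilde F\le n^{-N}e^{o(N)}$. It therefore suffices to show that the numerator in (S2) is at least $((H-2)/e)^Ne^{-o(N)}$.

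*Conditioning.* Write $\nabla\tilde F=J_1\zeta_1+J_2\zeta_2+\boldsymbol\ell$, where $\zeta_1$ and $\zeta_2$ are the standardised entries of $Z$ and $Q$. Given $\nabla\tilde F=0$, the vector $(\zeta_1,\zeta_2)$ is centred, with inverse covariance at most

$$(I+2n^4J_1^*J_1)\oplus(I+2n^4J_2^*J_2).$$

Since $\|J_2\|^2\le2n^{-6}|\mathbf w|^2=O(n^{-5})$, its covariance dominates $\operatorname{Proj}_{\ker J_1}\oplus\frac12I$.

Adding an independent circular Gaussian cannot decrease the mean square modulus of a holomorphic polynomial. The numerator is thus at least $\mathbb E|\det(M+Q'+Q'')|^2$. Here $M$ is $\operatorname{Hess}f$ conditioned on $\nabla f=0$, and $Q',Q''$ are independent copies of $Q/2$.

*Reduction to independent entries.* The condition $\nabla f=0$ says that $Z(\cdot)$ vanishes on additive functions. Hence $M(x,x')=\sqrt s\,A(a,a')$, where $a_e=x_e/w_e$ and $a'_e=x'_e/w_e$.

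Restrict $a$ and $a'$ to the complexification of $\mathcal D$, which gives a subspace of codimension $O(n)$. By Lemma 1, $M$ agrees there with $M_0=D(G+G^T)D$. Here $D$ is diagonal, with $D_e=s^{1/4}\sqrt{\pi_e}/w_e$ for $e\notin E_H$ and $D_e=0$ on $E_H$. Consequently $M+Q'$ differs from $M_1=M_0+Q'$ by a matrix of rank at most $r=O(n)$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $M+Q'$. By the Takagi factorisation and the invariance of $Q''$ under unitary congruence, we may take $M+Q'=\operatorname{diag}(\lambda_i)$ when averaging over $Q''$. Monomials in circular Gaussians are orthogonal. Keeping only the monomial $\prod_{i>N-r}Q''_{ii}$ and using interlacing of singular values, we get

$$\mathbb E_{Q''}|\det(M+Q'+Q'')|^2\ge n^{-O(r)}\prod_{i\le N-r}\lambda_i^2\ge n^{-O(r)}\,\frac{|\det M_1|^2}{\|M_1\|^{2r}}.$$

The matrix $M_1$ is linear in a standard Gaussian vector $\zeta$ of dimension at most $N^2$, and $\|M_1\|\le n^{O(1)}|\zeta|$. Since $|\zeta|$ and $\zeta/|\zeta|$ are independent, the mean of the right side is at least $n^{-O(r)}\,\mathbb E|\det M_1|^2$.

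*The permanent.* The entries of $M_1$ are independent up to symmetry. Let $B$ be their matrix of variances, all of which are positive. Two permutations that give the same monomial in $\det M_1$ differ by reversing cycles, so they have the same sign. Hence $\mathbb E|\det M_1|^2\ge\operatorname{per}B$.

Let $B_0\le B$ be the variance matrix of $M_0$. We have $|D_e|^2\approx1/n$ off $E_H$, so by (S1) the rows of $B_0$ outside $E_H$ have sums $\approx H-2$. For a suitable constant $C$, the matrix $(1-C\delta)B_0/(H-2)$ is therefore substochastic, with total mass $(1-O(\delta))N$. Complete it to a doubly stochastic matrix. Lemma 2 with $\rho=H-2$ and $\varepsilon=O(\delta)$ gives $\operatorname{per}B\ge((H-2)/e)^Ne^{-o(N)}$, as required. ∎

### D. Proof of (5)

Counting backward increments gives $d=N-K-1$, where $K$ is the number of hidden neurons. We need $d$ to be even, which it is when $n$ is odd. For even $n$, delete one neuron of $V_1$, which lowers $d$ by $2n-1$. Critical points of the smaller network extend by zero to critical points of the original one, and none of the estimates is affected.

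*Kac–Rice formula.* Multiplying the incoming weights of a hidden neuron by $c>0$ and its outgoing weights by $1/c$ preserves $f$. Modulo these rescalings and dilation, each real $\mathbf w$ with no zero entry has a unique representative $\theta$ in which the incoming weights $\theta_v$ of every neuron form a unit vector.

The squared norm is strictly convex and coercive in the variables $\log c$. It therefore has a unique minimiser $\mathbf w(\theta)$ on the rescaling orbit, and this minimiser is smooth in $\theta$. Put $\Psi=H\log|\mathbf w(\theta)|$ and $g=f(\theta)$. The function $f/|\mathbf w|^H$ is dilation invariant and is stationary along the orbit at $\mathbf w(\theta)$. Distinct critical points of $ge^{-\Psi}$ therefore give distinct critical points of $\mathcal L$.

At $\theta$ we have $s=1$. Use the metric induced by the map $\theta\mapsto(\theta^\gamma)_\gamma$ into the unit sphere, which is $\sum_v\pi_v|d\theta_v|^2$. The tangent space is identified with $\mathcal A$ through $a_e=d\theta_e/\theta_e$. Then $g$ and $\nabla g$ are standard Gaussian, $\operatorname{Hess}g=A-gI$, and $g,\nabla g,A$ are independent.

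Apply the Kac–Rice formula to $\nabla g-g\nabla\Psi$. With $\kappa=1+|\nabla\Psi|^2$ and the deterministic matrix $\Gamma=I+\nabla\Psi\nabla\Psi^T+\operatorname{Hess}\Psi$, it gives

$$\mathbb E\mathcal N_{\mathbb R}\ge(2\pi)^{-(d+1)/2}\int_{\rm regular}d\mathrm{vol}\int_{\mathbb R}e^{-\kappa\lambda^2/2}\,\big|\mathbb E\det(A-\lambda\Gamma)\big|\,d\lambda.$$

By the envelope theorem, $d\Psi=H\sum_e(w_e^2/|\mathbf w|^2)\,d\theta_e/\theta_e$. Thus $\kappa\le n^{O(1)}$ at regular $\theta$. Markov's inequality for polynomials gives $\int_{-1}^1|h|\ge|h(0)|/(4d^2)$ whenever $\deg h\le d$. The inner integral is therefore at least $n^{-O(1)}|\mathbb E\det A|$.

The regular set occupies a fraction $e^{-O(n\log n)}$ of the product of unit spheres. Since $\pi_v\approx1/n$, its volume in our metric is $(2\pi e/n^2)^{N/2}e^{o(N)}$. It remains to prove that, uniformly over regular $\theta$,

$$|\mathbb E\det A|\ge\big((H-2)n^2/e\big)^{N/2}e^{-o(N)}.\tag{S3}$$

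*An exact formula.* We adapt the method of expected characteristic polynomials [21]. For a symmetric matrix $X$ and a real centred Gaussian $G$ of variance $\sigma$, the matrix determinant lemma gives

$$\mathbb E\det\big(X+G(\beta\varphi^T+\varphi\beta^T)\big)=(1-\sigma\,\partial_x\partial_y)\det\big(X+x\beta\beta^T+y\varphi\varphi^T\big)\Big|_{x=y=0}.$$

Apply this to every term in Lemma 1 and expand by the Cauchy–Binet formula. The result is

$$\mathbb E\det A=(-1)^{d/2}\sum_{\substack{I,J\subseteq E\\|I|=|J|=d/2}}\operatorname{per}\sigma[I,J]\;\det(\beta_I,\varphi_J)^2.\tag{S4}$$

All terms of (S4) have the same sign.

*A determinantal measure.* For $1\le k\le L$ put

$$x_k=\frac{L-k}{L-1},\qquad y_k=\frac{k-1}{L-1},\qquad T=\sum_{k\le L}\big(x_k\Pi_k^-+y_k\Pi_k^+\big).$$

The operator $T$ is the identity on $\mathcal D$, and so it preserves $\mathcal U$. Moreover,

$$\sum_{k<L}\Pi_k^-=I-\mathbb E_P[\,\cdot\,|\gamma_{L-1},\gamma_L],\qquad\sum_{2\le k\le L}\Pi_k^+=I-\mathbb E_P[\,\cdot\,|\gamma_0,\gamma_1].$$

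Since $L\ge3$, the product of these two conditional expectations has norm at most $1/2$ on $\mathcal A$. Hence $T\succeq I/(2L-2)$ and $\det T=e^{O(n)}$.

Give each edge $e\in E_k$ the weights $x_e=x_k$ and $y_e=y_k$, with both zero on $E_H$. Draw $(I,J)$, subject to $|I|+|J|=d$, with probability

$$x^Iy^J\det(\beta_I,\varphi_J)^2/\det T.$$

This is a projection determinantal process. The number of its points in any fixed set is therefore a sum of independent Bernoulli variables [22].

Multiply all $x_k$ by a common factor $t$. Then

$$\mathbb E|I|=n^2\sum_k\frac{tx_k}{tx_k+y_k}+O(n).$$

At $t=1$ this is $d/2+O(n)$, and the main term has derivative of order $n^2$. Some $t=1+O(1/n)$ thus makes $\mathbb E|I|=d/2$ exactly. We use this $t$, which leaves the other estimates unchanged. A sum of independent Bernoulli variables with integer mean has its mode at the mean [23], so $|I|=|J|=d/2$ with probability at least $1/(d+1)$.

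Let $i_v$ count the edges of $I$ with head $v\in V_k$, where $k<L$. Then $\mathbb Ei_v=x_k\operatorname{tr}(T^{-1}\Pi_v^-)$, where $\Pi_v^-$ sums $\beta_e\beta_e^T$ over the edges into $v$. This is a projection of rank $n-O(1)$.

For a unit vector $a\in\mathcal U$ we have $\Pi_k^-a=\psi(\gamma_{k-1})-\mathbb E_P[\psi\,|\,\gamma_k]$ for some centred $\psi$. The correlation bound gives $\|\psi\|^2\le4/3$. Therefore

$$\|\Pi_v^-a\|^2\le\|\psi\|^2\max_uP(\gamma_k=v\,|\,\gamma_{k-1}=u)=O(n^{-1/2}).$$

It follows that $\mathcal U$ contributes only $O(n^{1/2})$ to the trace, and $\mathbb Ei_v=x_kn+O(n^{1/2})$. Symmetrically, the number $j_u$ of edges of $J$ with tail $u\in V_k$ has mean $y_{k+1}n+O(n^{1/2})$.

By Hoeffding's inequality, the following therefore hold together with probability at least $1/(2d+2)$:

$$|I|=|J|=d/2,\qquad i_v\approx x_kn,\qquad j_v\approx y_{k+1}n\qquad(v\in V_k,\ 1\le k<L).\tag{S5}$$

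*The permanent.* By (S4), $|\mathbb E\det A|$ is at least $\det T$ times the mean of $\operatorname{per}B$ over the event (S5), where

$$B=\big(\sigma_{ee'}/(x_ey_{e'})\big)_{e\in I,\,e'\in J}.$$

By (S1) and (S5), all row and column sums of $B$ are $\approx\rho=(H-2)n^2$. The matrix $(1-\sqrt\delta)B/\rho$ thus has a deficit $\sqrt\delta\,(1+o(1))$ in every row and column. We must fill these deficits within the support of $B$.

Group the rows by their heads and the columns by their tails, and measure deficits in units of $\sqrt\delta\,n/(L-1)$. A neuron of $V_k$ then has row deficit $L-k+o(1)$ and column deficit $k+o(1)$, and the two totals are equal. Mass may be placed on a pair $(v,u)$ if $v=u$ or if $v$ lies in an earlier layer than $u$.

On each pair $(v,v)$, place the whole column deficit if $v\in V_1$, the whole row deficit if $v\in V_{L-1}$, and one unit otherwise. The remaining deficits are $L-k-1+o(1)$ for rows and $k-1+o(1)$ for columns. They vanish exactly for rows in $V_{L-1}$ and for columns in $V_1$.

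Hall's condition now requires that, for each $1\le b\le L-2$, the rows in layers $\ge b$ need no more mass than the columns in layers $>b$. For $b=1$ this is the equality of the totals. For $b\ge2$ it holds with slack $n\big((L-1-b)(b-1)+o(1)\big)>0$.

A doubly stochastic completion therefore exists. Lemma 2 with $\varepsilon=O(\sqrt\delta)$ gives $\operatorname{per}B\ge(\rho/e)^{d/2}e^{-o(N)}$. Since $d=N-O(n)$, this proves (S3) and hence (5). ∎
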